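\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eps{\varepsilon}
\newcommand\betac{\beta_{\mathrm{cond}}}
\newcommand\dk{d_{k\text{-}\mathrm{SAT}}}
\newcommand\E{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\dd{\mathrm d}
\newcommand\PHI{\boldsymbol\Phi}
\newcommand\hPHI{\hat{\boldsymbol\Phi}}
\newcommand\hs{\hat{\boldsymbol\sigma}}
\newcommand\hy{\hat{\boldsymbol y}}
\newcommand\T{\boldsymbol T}
\newcommand\one{\boldsymbol 1}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cT{\mathcal T}

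\begin{document}

\title{A short proof of the condensation phase transition in regular $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bapst and Coja-Oghlan located the condensation phase transition of random regular $k$-SAT, for large $k$, in terms of a distributional fixed point.
We give a short proof of their theorem, with the same threshold and the same range of parameters.
The free energy of the planted model is expressed through a conditional entropy, which we evaluate by revealing the variables one at a time.
If this free energy exceeds the annealed value, then a Gibbs sample approximates the planted assignment and can serve as a noisy boundary condition on a tree.
One concavity inequality shows that the noise is irrelevant.
No analysis of cores, of expansion or of the inside of a cluster is needed.
\end{abstract}

\maketitle

\section{Introduction}

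\subsection{Background and motivation}
According to the cavity method of statistical physics, a random constraint satisfaction problem changes character shortly before it becomes unsatisfiable.
The Gibbs measure, until then spread over exponentially many clusters, condenses on a few of them, and the free energy develops a singularity~\cite{pnas}.
Bapst and Coja-Oghlan~\cite{BC} found the exact temperature of this singularity in random regular $k$-SAT.
Their proof combines a general theory of the Bethe free energy~\cite{BCBethe} with a detailed combinatorial study of the cluster around a planted assignment.
The purpose of this paper is to show that both can be replaced by elementary properties of entropy.

The model was introduced in~\cite{Rathi}.
Let $d$ be even and let $k$ divide $dn$.
The formula $\PHI$ is drawn uniformly among the formulas with variables $x_1,\dots,x_n$ and $m=dn/k$ clauses of length $k$ in which each of the $2n$ literals occurs $d/2$ times.
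For large $k$ its satisfiability threshold is
\begin{equation}\label{eq_dsat}
\dk=k\left(2^k\ln2-\frac{k\ln2}2-\frac{1+\ln2}2+o_k(1)\right);
\end{equation}
see~\cite{CP} and \cite[Section~1]{CW}.
With $E_\Phi(\sigma)$ the number of clauses of $\Phi$ violated by the assignment $\sigma$, put
$$Z_\Phi=\sum_\sigma e^{-\beta E_\Phi(\sigma)},\qquad \phi_n(\beta)=\frac1n\E\ln Z_{\PHI},\qquad \phi(\beta)=\limsup_{n\to\infty}\phi_n(\beta)\qquad(0<\beta<\infty).$$
In~\cite{BC} the function $\phi$ is defined as a limit; we will not need to know that the limit exists.
A point $\beta$ is {\em smooth} if $\phi$ is real analytic in a neighbourhood of $\beta$.
Otherwise there is a {\em phase transition} at $\beta$.

\subsection{Results}
We prove the main theorem of~\cite{BC}, including the explicit value of the threshold $\betac(d,k)\in(0,\infty]$, which is given in~\eqref{eq_betac} below.

\begin{theorem}\label{Thm_main}
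There is $k_0$ such that the following holds for $k\ge k_0$ and $d\le\dk$.
All points of $(0,\betac(d,k))$ are smooth, and if $\betac(d,k)$ is finite, then it is not smooth.
\end{theorem}

The threshold is defined through two operators on probability distributions.
Write $c=1-e^{-\beta}$.
For a distribution $\pi$ on $[0,1]$, draw $(\eta_1,\dots,\eta_{k-1})$ from $\pi^{\otimes(k-1)}$ reweighted by $\hat z=2-c\prod_{j<k}\eta_j$, and let $\hat\cF(\pi)$ be the law of $(1-c\prod_{j<k}\eta_j)/\hat z$.
For a distribution $\hat\pi$ on $(0,1)$, draw $(\hat\eta_1,\dots,\hat\eta_{d-1})$ from $\hat\pi^{\otimes(d-1)}$ reweighted by
$$z=\prod_{j<d/2}\hat\eta_j\prod_{j\ge d/2}(1-\hat\eta_j)+\prod_{j<d/2}(1-\hat\eta_j)\prod_{j\ge d/2}\hat\eta_j,$$
and let $\cF(\hat\pi)$ be the law of the first summand divided by $z$.
Set $\cG=\cF\circ\hat\cF$.

If $\pi$ has mean $x$, then by multilinearity $\hat\cF(\pi)$ has mean $(1-cx^{k-1})/(2-cx^{k-1})$ and $\cG(\pi)$ has mean $1/(2-cx^{k-1})$.
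So the mean of any fixed point of $\cG$ is the unique $q\in[0,1]$ with
\begin{equation}\label{eq_q}
2q-cq^k=1.
\end{equation}
We call $\pi$ {\em polarised} if it has mean $q$ and
$$b(\pi):=\int\sqrt{\frac{\eta(1-\eta)}{q(1-q)}}\,\dd\pi(\eta)\le k^{-2}.$$
As in~\cite{BC}, let $d_-=\dk-k^5$ and $\beta_-=k\ln2-10\ln k$.
We refer to the range $d_-\le d\le\dk$, $\beta>\beta_-$ as the {\em window}.

\begin{proposition}\label{Prop_fix}
For $k\ge k_0$ and $(d,\beta)$ in the window, $\cG$ has exactly one polarised fixed point $\pi^\star$.
\end{proposition}

Take independent samples $\nu_1,\dots,\nu_k$ from $\pi^\star$ and $\hat\nu_1,\dots,\hat\nu_d$ from $\hat\cF(\pi^\star)$, and define
\begin{equation}\label{eq_z}
\begin{gathered}
X=\prod_{j\le d/2}\hat\nu_j\prod_{j>d/2}(1-\hat\nu_j),\qquad Y=\prod_{j\le d/2}(1-\hat\nu_j)\prod_{j>d/2}\hat\nu_j,\\
z_1=X+Y,\qquad z_2=1-c\prod_{j\le k}\nu_j,\qquad z_3=z_3(\nu_1,\hat\nu_1)=\nu_1\hat\nu_1+(1-\nu_1)(1-\hat\nu_1).
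\end{gathered}
\end{equation}
With $\kappa=q(1-q)$ we have $\E z_1=2\kappa^{d/2}$, $\E z_2=2(1-q)$ and $\E z_3=2\kappa$.
Writing $\Lambda(x)=x\ln x$, let
\begin{align}
F(\beta)&=\ln\E z_1+\frac dk\ln\E z_2-d\ln\E z_3=\ln2+\frac dk\ln(1-cq^k)-\frac d2\ln(4\kappa),\label{eq_F}\\
B(\beta)&=\frac{\E\Lambda(z_1)}{\E z_1}+\frac dk\,\frac{\E\Lambda(z_2)}{\E z_2}-d\,\frac{\E\Lambda(z_3)}{\E z_3}.\label{eq_B}
\end{align}
The last expression in~\eqref{eq_F} defines $F$ outside the window as well.
With $\inf\emptyset=\infty$, the threshold is
\begin{equation}\label{eq_betac}
\betac(d,k)=\begin{cases}\infty&\text{if }d<d_-,\\ \inf\{\beta>\beta_-:F(\beta)<B(\beta)\}&\text{if }d_-\le d\le\dk.\end{cases}
\end{equation}

\begin{remark}
In~\cite{BC} the fixed point is singled out by being ``skewed'', that is, $\pi(0,1-e^{-k\beta/2})<2^{-0.9k}$.
Read literally, this excludes every fixed point, because $q=1/2+O(2^{-k})$.
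In the form in which it is used there (hypothesis {\bf H} of Section~3), the condition says that a message lies within $e^{-k\beta/2}$ of the planted value, and thus of $0$ or $1$, except with probability $2^{-0.9k}$.
Any fixed point with that property is polarised and therefore equals $\pi^\star$.
So~\eqref{eq_betac} is the threshold of~\cite{BC}.
We neither use nor assert this particular tail bound.
\end{remark}

Theorem~\ref{Thm_main} comes from the following description of the free energy, which also contains Corollaries~1.4 and~1.5 of~\cite{BC}.

\begin{theorem}\label{Thm_value}
Let $k\ge k_0$ and $d\le\dk$.
If $(d,\beta)$ lies in the window and $B(\beta)>F(\beta)$, then $\phi(\beta)<F(\beta)$.
In all other cases $\phi_n(\beta)\to F(\beta)$.
\end{theorem}

We also recover \cite[Corollary~1.3]{BC}, which says that the transition does occur below the satisfiability threshold.

\begin{corollary}\label{Cor_finite}
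If $k\ge k_0$ and $\dk-k/10\le d\le\dk$, then $\betac(d,k)<\infty$.
\end{corollary}

\subsection{Outline and related work}
The proof in~\cite{BC} computes the weight of the cluster that contains the planted assignment.
To apply~\cite{BCBethe}, it establishes non-reconstruction for the Gibbs measure conditioned on this cluster, both in the planted model and in an auxiliary ``planted replica model''.
This rests on cores, sticky sets and expansion estimates in the formula, and on a path-by-path contraction argument in the tree.
Condensation in graph colouring had also been located by computing the size of the planted cluster~\cite{BCHRV}.

We never condition on a cluster.
The unconditioned Gibbs measure of the planted formula is the posterior law of the planted assignment, so its entropy can be computed with the chain rule.
Each term of the chain rule is at least the corresponding entropy on a tree with known boundary values.
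A matching upper bound is needed only if the planted free energy exceeds $F$.
In that case the formula nearly determines the planted assignment, and hence supplies slightly noisy boundary values.
A one-step contraction shows that exact and noisy boundary values lead to the same answer, and it proves Proposition~\ref{Prop_fix} as well.
Apart from~\eqref{eq_dsat}, we rely only on textbook facts such as the local limit theorem and the Azuma--Hoeffding inequality.

Most of the ingredients are known from other problems.
The comparison of a random instance with a planted one goes back to~\cite{AC}, and we use it in the manner of~\cite{BCHRV,CKPZ}.
That the planted free energy should be the larger of an annealed term and a cluster term is the picture of~\cite{KZ}.
Integrating single-variable entropies, and recognising the integral as a Bethe functional, is the area theorem of coding theory~\cite{MMRU,MMU}; a Bethe functional with a revealed fraction of variables, like the one in Section~\ref{Sec_bethe}, also appears in~\cite{HLM}.
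The interpretation of the fixed point equation as a reconstruction problem on a tree is due to M\'ezard and Montanari~\cite{MM}.
Two papers on the stochastic block model are closest in method.
Mossel, Neeman and Sly~\cite{MNS} use a rough estimate, computed outside a ball, as a noisy boundary condition.
Abbe, Cornacchia, Gu and Polyanskiy~\cite{ACGP} sandwich the terms of the area theorem between two tree entropies and compare these through channel degradation and the Bhattacharyya coefficient.
Lemma~\ref{Lem_compare} adapts their comparison to the asymmetric channels of $k$-SAT.
What we add is the observation that a Gibbs sample provides the rough estimate in the only case where one is needed, together with a rewiring argument (Lemma~\ref{Lem_rewire}) that makes its errors exchangeable in the regular model.

Later work gives variational formulas for condensation thresholds in broad classes of models~\cite{CHLMPP,CKPZ}.
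These theorems impose symmetry and convexity conditions on independently chosen constraints, and they do not cover the present model as stated.
Recently He, Li and Yang~\cite{HLY} determined the condensation threshold for the satisfying assignments of uniformly random $k$-SAT formulas with large $k$.
We are not aware of a proof of Theorem~\ref{Thm_main} other than the one in~\cite{BC}.

\subsection{Notation and preliminaries}
Throughout, $k\ge k_0$ for a large absolute constant $k_0$, and $d\le\dk$.
By~\eqref{eq_dsat} we have $\dk\le k2^k\ln2$ and $d_-\ge k2^{k-1}$.
Except in Corollary~\ref{Cor_finite}, nothing else about $\dk$ is used.
Estimates in terms of $k$ are uniform in $d$ and $\beta$, while $o(1)$ and ``w.h.p.'' refer to $n\to\infty$ with $k,d,\beta$ fixed.
Entropies $H$ are measured in nats.

As in~\cite{BC} we use the configuration model.
Each variable has $d/2$ positive and $d/2$ negative {\em clones}, each clause has $k$ {\em slots}, and a formula is a bijection from slots to clones.
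Thus $\PHI$ is a uniformly random bijection.
We write $+1$ for true and $-1$ for false.
An assignment $\sigma$ gives the value $\sigma(x)$ to the positive clones of $x$ and $-\sigma(x)$ to the negative ones.
The vector $y=\sigma\circ\Phi$ of slot values is therefore {\em balanced}: half of its entries are $+1$.
The {\em pattern} of a clause $a$ is $y_a\in\{\pm1\}^k$.
Let $\psi(w)=e^{-\beta}$ for the pattern $w=-\one$, let $\psi(w)=1$ for all others, and put $\psi(y)=\prod_a\psi(y_a)$.
The Gibbs measure is $\mu_\Phi(\sigma)=\psi(\sigma\circ\Phi)/Z_\Phi$.

The function $2x-cx^k-1$ is concave on $[0,1]$, negative at $1/2$, and positive at $1/2+2^{-k}$ and at $1$.
So~\eqref{eq_q} has a unique root in $[0,1]$, and this root is simple.
By the implicit function theorem $q$ and $F$ are real analytic in $\beta\in(0,\infty)$.
Moreover,
\begin{equation}\label{eq_eps}
\eps:=2q-1=cq^k=c2^{-k}\bigl(1+O(k2^{-k})\bigr),\qquad q^{k-1}=2^{1-k}\bigl(1+O(k2^{-k})\bigr),\qquad 1-cq^{k-1}=\frac{1-q}q.
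\end{equation}
We will need the tilted distribution on patterns (cf.~\cite{BC,CW})
\begin{equation}\label{eq_p}
p(w)=\frac{\psi(w)}{1-\eps}\prod_{j=1}^k\frac{1-\eps w_j}2 .
\end{equation}
It arises from $k$ independent signs, each negative with probability $q$, by reweighting with $\psi$.
Each coordinate is uniform under $p$, since $p(w_j=1)=(1-q)/(1-\eps)=1/2$.

\section{Outline}

\subsection{Passing to the planted model}
The planted pair $(\hPHI,\hs)$ takes the value $(\Phi,\sigma)$ with probability proportional to $\psi(\sigma\circ\Phi)$.
Hence the law of $\hs$ given $\hPHI$ is $\mu_{\hPHI}$, and for any set $\cA$ of formulas
\begin{equation}\label{eq_change}
\pr[\hPHI\in\cA]=\E[Z_{\PHI}\one\{\PHI\in\cA\}]/\E Z_{\PHI}.
\end{equation}
Let $\hy=\hs\circ\hPHI$ and $\hat\phi_n=\frac1n\E\ln Z_{\hPHI}$.
The next three lemmas are proved in Section~\ref{Sec_moments}.

\begin{lemma}\label{Lem_first}
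We have $\E Z_{\PHI}=\Theta(e^{nF})$.
The assignment $\hs$ is uniform and independent of $\hy$, and given both, $\hPHI$ is a uniformly random value-preserving bijection.
For each $\delta>0$, the empirical distribution of the patterns $\hy_a$ is within $\delta$ of $p$ with probability $1-e^{-\Omega(n)}$.
\end{lemma}

\begin{lemma}\label{Lem_transfer}
W.h.p.\ $\frac1n\ln Z_{\hPHI}=\hat\phi_n+o(1)$, and $\hat\phi_n\ge F-o(1)$.
If $\hat\phi_n\to F$, then $\phi_n\to F$.
If $\liminf\hat\phi_n>F$, then $\limsup\phi_n<F$.
\end{lemma}

Call an assignment {\em far} if it differs from $\hs$ on more than $k^{-10}n$ variables, and let $Z_{\rm far}$ be the contribution of the far assignments to $Z_{\hPHI}$.

\begin{lemma}\label{Lem_second}
We have $\E Z_{\rm far}\le e^{nF+o(n)}$.
Outside the window, $\E Z_{\hPHI}\le e^{nF+o(n)}$.
\end{lemma}

We say that $\hs$ is {\em recoverable} along a sequence of values of $n$ if $Z_{\rm far}/Z_{\hPHI}\to0$ in probability along it.
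Markov's inequality for $Z_{\rm far}$ and the concentration of $\ln Z_{\hPHI}$ give the following.

\begin{corollary}\label{Cor_recover}
If $\delta>0$ and $\hat\phi_n\ge F+\delta$ along a subsequence, then $\hs$ is recoverable along it.
\end{corollary}

\subsection{One variable at a time}
Let $e_0=\frac dk\,p(-\one)$, the limiting number of clauses per variable that $\hs$ violates.
For $t\in(0,1)$ and $i=\lceil tn\rceil$ let
$$h_n(t)=H\bigl(\hs(x_i)\mid\hPHI,\hs(x_1),\dots,\hs(x_{i-1})\bigr)\in[0,\ln2].$$
Take expectations in $\ln Z_{\hPHI}=-\ln\mu_{\hPHI}(\hs)+\ln\psi(\hy)$ and apply the chain rule.
This gives
\begin{equation}\label{eq_chain}
\hat\phi_n=\frac1nH(\hs\mid\hPHI)-\beta e_0+o(1)=\int_0^1h_n(t)\,\dd t-\beta e_0+o(1).
\end{equation}
In Section~\ref{Sec_tree} we define a continuous function $h(t)$, the analogue of $h_n(t)$ on a deep tree with known boundary values.
Sections~\ref{Sec_bethe} and~\ref{Sec_marginal} establish its two relevant properties.

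\begin{proposition}\label{Prop_bethe}
In the window, $\int_0^1h(t)\,\dd t-\beta e_0=B$.
\end{proposition}

\begin{proposition}\label{Prop_marginal}
In the window, $\liminf h_n(t)\ge h(t)$ for every $t\in(0,1)$.
Furthermore, $h_n(t)\to h(t)$ along any subsequence along which $\hs$ is recoverable.
\end{proposition}

\begin{corollary}\label{Cor_max}
In the window, $\hat\phi_n\to\max\{F,B\}$.
\end{corollary}
\begin{proof}
By~\eqref{eq_chain}, the two propositions and Fatou's lemma, $\liminf\hat\phi_n\ge B$.
By Lemma~\ref{Lem_transfer}, $\liminf\hat\phi_n\ge F$.
Suppose that $\hat\phi_n\ge\max\{F,B\}+\delta$ along a subsequence, with $\delta>0$.
Then $\hs$ is recoverable along it, so $\hat\phi_n\to B$ along it by dominated convergence.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_value}]
Outside the window, Lemma~\ref{Lem_second} and Jensen's inequality give $\hat\phi_n\le F+o(1)$.
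Inside it, $\hat\phi_n\to\max\{F,B\}$.
In both cases Lemma~\ref{Lem_transfer} yields the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
By Theorem~\ref{Thm_value}, $\phi$ coincides with the analytic function $F$ on $(0,\betac)$.
If $\betac$ were finite and smooth, the identity theorem would give $\phi=F$ on a neighbourhood of $\betac$.
But by~\eqref{eq_betac} every such neighbourhood contains some $\beta>\beta_-$ with $B(\beta)>F(\beta)$, and there $\phi(\beta)<F(\beta)$.
\end{proof}

\section{Belief Propagation on the tree}\label{Sec_tree}

{\em In Sections~\ref{Sec_tree}--\ref{Sec_marginal} the pair $(d,\beta)$ lies in the window. Here we prove Proposition~\ref{Prop_fix} and define $h(t)$.}

\subsection{Channels}
A {\em channel} $W$ is a pair $(W_+,W_-)$ of probability measures on a common space.
To send $v\in\{\pm1\}$ through $W$ is to draw a sample from $W_v$; repeated uses are independent.
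We write $W'\preceq W$ if an output of $W'$ can be simulated from an output of $W$ without knowing the input.
The noiseless channel $I$ satisfies $W\preceq I$ for all $W$.
Given $W$ and $t\in[0,1]$, we define two further channels by their action on an input $v$.
\begin{itemize}
\item The channel $\hat W$ draws $w$ from $p(\,\cdot\mid w_k=v)$ and sends each of $w_1,\dots,w_{k-1}$ through $W$.
\item The channel $G_tW$ discloses $v$ with probability $t$. Otherwise it sends $v$ through $d/2-1$ copies of $\hat W$ and $-v$ through $d/2$ copies.
\end{itemize}
If $W'\preceq W$ and $s\le t$, then $G_sW'\preceq G_tW$.
Indeed, each use of $W$ can be degraded separately, and a disclosed input allows us to simulate any channel.

Let the input of $W$ be $-1$ with probability $q$, and let $\pi_W$ be the law of the posterior probability $\eta$ of this event given the output.
Since $\eta$ is a sufficient statistic, we may regard it as the output.
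Then
$$\dd W_-=\frac\eta q\,\dd\pi_W,\qquad \dd W_+=\frac{1-\eta}{1-q}\,\dd\pi_W .$$
Conversely, these formulas turn any distribution with mean $q$ into a channel.
We have $\pi_I=q\delta_1+(1-q)\delta_0$.
The number $b(W):=b(\pi_W)=\int\sqrt{\dd W_+\dd W_-}\le1$ is the Bhattacharyya coefficient of $W$.
We call $W$ polarised if $\pi_W$ is.
Finally, $\hat\pi_W$ denotes the law of the posterior probability of $-1$ for the channel $\hat W$ when the prior probability is $1-q$.

\begin{lemma}\label{Lem_bayes}
We have $\hat\pi_W=\hat\cF(\pi_W)$ and $\pi_{G_tW}=(1-t)\cG(\pi_W)+t\pi_I$.
With independent $\eta_j$ of law $\pi_W$,
\begin{equation}\label{eq_b}
b(\hat W)=\sqrt{\frac q{1-q}}\;\E\sqrt{1-c\textstyle\prod_{j<k}\eta_j},\qquad b(G_tW)=(1-t)\,b(\hat W)^{d-1}.
\end{equation}
\end{lemma}
\begin{proof}
Given $w_k=1$, the signs $w_1,\dots,w_{k-1}$ are independent and negative with probability $q$.
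Given $w_k=-1$, this law is reweighted by $\psi$.
So by~\eqref{eq_eps} the output of $\hat W$ has density $1$ on input $+1$ and density $\frac q{1-q}(1-c\prod_{j<k}\eta_j)$ on input $-1$, with respect to $\pi_W^{\otimes(k-1)}$.
This gives $b(\hat W)$.
After multiplication by the prior probabilities the two densities become $q$ and $q(1-c\prod_{j<k}\eta_j)$.
Their sum is $q\hat z$, and Bayes' rule gives $\hat\pi_W=\hat\cF(\pi_W)$.

Next, $\hat W_-$ and $\hat W_+$ have densities $\hat\eta/(1-q)$ and $(1-\hat\eta)/q$ with respect to $\hat\pi_W$.
Hence the densities of $G_0W$ on inputs $-1$ and $+1$, multiplied by $q$ and $1-q$, are the two summands of $z$ divided by $\kappa^{d/2-1}$.
Thus $\pi_{G_0W}=\cF(\hat\pi_W)$.
The remaining claims hold because $G_tW$ is a mixture of $G_0W$ and $I$ with distinguishable outputs, and $b$ is multiplicative over independent outputs.
\end{proof}

\subsection{Contraction}
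For distributions on $[0,1]$ with the same mean we use Zolotarev's distance
$$D(\pi,\pi')=\sup\left\{\left|\int g\,\dd(\pi-\pi')\right|:g\in C^2[0,1],\ |g''|\le1\right\}.$$
It is lower semicontinuous under weak limits.
A $D$-Cauchy sequence has convergent moments, so it converges weakly.

\begin{lemma}\label{Lem_compare}
Let $W'\preceq W$ and $\Delta=b(W')-b(W)$.
Then $D(\pi_W,\pi_{W'})\le\Delta$ and $b(G_0W')\le e^{2k^2\Delta}\,b(G_0W)$.
\end{lemma}
\begin{proof}
Generate the output of $W'$ from that of $W$.
The posteriors then satisfy $\eta'=\E[\eta\mid\eta']$.
The function $r(x)=\sqrt{x(1-x)}$ has $r''(x)=-\frac14(x(1-x))^{-3/2}\le-2$.
If $g\in C^2[0,1]$ satisfies $|g''|\le K|r''|$, then $Kr+g$ and $Kr-g$ are concave, and Jensen's inequality gives
\begin{equation}\label{eq_jensen}
|\E g(\eta')-\E g(\eta)|\le K\bigl(\E r(\eta')-\E r(\eta)\bigr)=K\sqrt\kappa\,\Delta.
\end{equation}
This proves the first claim.

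For $0\le a<1$ the function $g(x)=\sqrt{1-ax}$ has $|g''(x)|=\frac{a^2}4(1-ax)^{-3/2}\le a|r''(x)|$.
In~\eqref{eq_b}, replace the $\eta_j$ by copies of $\eta'$ one at a time.
At step $j$ apply~\eqref{eq_jensen} with $K=a$ equal to $c$ times the product of the other $k-2$ factors, which has mean at most $q^{k-2}$.
We obtain
$$b(\hat W')-b(\hat W)\le(k-1)q^{k-1}\Delta.$$
Also $b(\hat W)\ge\sqrt{q/(1-q)}\,(1-cq^{k-1})=\sqrt{(1-q)/q}$, because $\sqrt x\ge x$ on $[0,1]$.
Therefore
\[\ln\frac{b(G_0W')}{b(G_0W)}\le d\,\frac{b(\hat W')-b(\hat W)}{b(\hat W)}\le dkq^{k-1}\sqrt{\frac q{1-q}}\,\Delta\le(2\ln2+o_k(1))k^2\Delta\le2k^2\Delta.\qedhere\]
\end{proof}

\begin{proposition}\label{Prop_contract}
For each $t\in[0,1]$ there is a polarised distribution $\pi_t$ such that $D(\pi_{G_t^\ell W},\pi_t)\le3\cdot2^{-\ell}$ for all $\ell\ge0$ and all polarised $W$.
Moreover,
\begin{equation}\label{eq_fix}
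\pi_t=(1-t)\cG(\pi_t)+t\pi_I\qquad\text{and}\qquad D(\pi_s,\pi_t)\le2|s-t|.
\end{equation}
\end{proposition}
\begin{proof}
By~\eqref{eq_b}, \eqref{eq_eps} and $\beta>\beta_-$,
$$b(\hat I)=\sqrt{\frac{1+\eps}{1-\eps}}\,\bigl(1-(1-e^{-\beta/2})q^{k-1}\bigr)=1-(1+o_k(1))2^{-k}.$$
As $d\ge k2^{k-1}$, it follows that $b(G_0I)\le e^{-k/3}$.
For polarised $W$, Lemma~\ref{Lem_compare} applied to $W\preceq I$ now gives $b(G_0W)\le e^{2-k/3}\le k^{-3}$.
In particular, $G_t$ preserves polarisation.
If $W'\preceq W$ are polarised and $\Delta=b(W')-b(W)$, the same lemma gives $b(G_0W')-b(G_0W)\le k^{-3}(1-e^{-2k^2\Delta})\le\Delta/2$.
Hence
$$b(G_sW')-b(G_tW)\le(t-s)+\Delta/2\qquad(s\le t).$$
Iterating this inequality and using $D\le\Delta$, we find for polarised $W$ that
$$D(\pi_{G_t^\ell W},\pi_{G_t^\ell I})\le2^{-\ell},\qquad D(\pi_{G_s^\ell I},\pi_{G_t^\ell I})\le2|s-t|.$$
The choice $W=G_tI$ shows that $(\pi_{G_t^\ell I})_\ell$ is $D$-Cauchy.
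Let $\pi_t$ be its weak limit.
All assertions follow by passing to the limit, since $\cG$ and $b$ are weakly continuous.
\end{proof}

Proposition~\ref{Prop_fix} is the case $t=0$, with $\pi^\star=\pi_0$.
Indeed, a polarised fixed point is left unchanged by the iteration, which converges to $\pi_0$.

\subsection{The entropy of the root}
For $\ell\ge1$ we define a random labelled tree $\T_\ell$.
Its root is a variable with $d$ clause children.
Every clause has $k-1$ variable children, and every other variable has $d-1$ clause children, down to the leaves at depth $2\ell$.
The edges receive values as follows.
\begin{itemize}
\item The root has a uniform value $\xi\in\{\pm1\}$. Its first $d/2$ edges get $\xi$ and the others get $-\xi$.
\item If the edge above a clause has value $v$, the edges below it get $w_1,\dots,w_{k-1}$, where $w$ is drawn from $p(\,\cdot\mid w_k=v)$.
\item If the edge above a non-leaf variable has value $v$, the first $d/2-1$ edges below it get $v$ and the others get $-v$.
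\end{itemize}
In addition, each variable other than the root and the leaves is {\em marked} independently with probability $t$.

Every edge value is uniformly distributed.
The probability of a labelling that obeys the rules at the variables is proportional to $\prod_ap(w_a)$, where $w_a$ is the pattern around the clause $a$.
Each non-leaf variable has $d/2$ edges of either value, so the product of the factors $1-\eps w_j$ from~\eqref{eq_p} depends only on the leaf edges.
Consequently,
\begin{equation}\label{eq_treeGibbs}
\text{given the values of the leaf edges, the law of the labelling is proportional to }\textstyle\prod_a\psi(w_a).
\end{equation}

The {\em $W$-observation} of $\T_\ell$ consists of the marks, the values of the edges above marked variables, and the outputs obtained by sending the value of each leaf edge through $W$.
By induction, the part of the observation at or below a variable at depth $2(\ell-j)>0$ is equivalent to the output of $G_t^jW$ on the value of the edge above it.
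Given $\pi$ with mean $q$, form $X,Y$ as in~\eqref{eq_z} from independent $\hat\nu_j$ of law $\hat\cF(\pi)$, and put
\begin{equation}\label{eq_h}
\cH(\pi)=\frac{\E[\Lambda(X+Y)-\Lambda(X)-\Lambda(Y)]}{2\kappa^{d/2}},\qquad h(t)=\cH(\pi_t).
\end{equation}
The functional $\cH$ is weakly continuous, so $h$ is continuous.

\begin{corollary}\label{Cor_tree}
As $\ell\to\infty$, the conditional entropy of $\xi$ given the $W$-observation of $\T_\ell$ tends to $h(t)$, uniformly over polarised $W$.
\end{corollary}
\begin{proof}
Let $V=G_t^{\ell-1}W$.
The observation amounts to sending $\xi$ through $d/2$ copies of $\hat V$ and $-\xi$ through $d/2$ further copies.
With respect to $\hat\pi_V^{\otimes d}$, the joint densities of the outputs with $\xi=-1$ and with $\xi=1$ are $X/(2\kappa^{d/2})$ and $Y/(2\kappa^{d/2})$.
So the conditional entropy equals $\cH(\pi_V)$, and Proposition~\ref{Prop_contract} applies.
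\end{proof}

\section{The Bethe free energy of the fixed point}\label{Sec_bethe}

{\em This section contains the proofs of Proposition~\ref{Prop_bethe} and Corollary~\ref{Cor_finite}.}

\subsection{Proof of Proposition~\ref{Prop_bethe}}
Let $\hat\pi_t=\hat\cF(\pi_t)$.
Form the variables~\eqref{eq_z} from independent $\nu_j$ of law $\pi_s$ and $\hat\nu_j$ of law $\hat\pi_s$, and define
\begin{equation}\label{eq_Bst}
B(t,s)=\frac{\E[(1-t)\Lambda(X+Y)+t\Lambda(X)+t\Lambda(Y)]}{2\kappa^{d/2}}+\frac dk\,\frac{\E\Lambda(z_2)}{2(1-q)}-d\,\frac{\E\Lambda(z_3)}{2\kappa}.
\end{equation}
Then $B(0,0)=B$ and $B(s,s)-B(t,s)=-(s-t)h(s)$.
We claim that
\begin{equation}\label{eq_stationary}
B(t,s)-B(t,t)=O\bigl((s-t)^2\bigr),
\end{equation}
where in this subsection constants may depend on $k,d,\beta$.
The claim implies $\frac{\dd}{\dd t}B(t,t)=-h(t)$ and thus $B=B(1,1)+\int_0^1h$.
At $s=t=1$ we have $\pi_1=\pi_I$.
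The first term of~\eqref{eq_Bst} then equals
$$\frac d2\left(\frac{\E\Lambda(\hat\nu_1)}{1-q}+\frac{\E\Lambda(1-\hat\nu_1)}q\right)$$
and cancels the third, while the second is $\frac dk\,q^k\Lambda(e^{-\beta})/(1-\eps)=-\beta e_0$.
So the proposition follows from~\eqref{eq_stationary}.

To prove~\eqref{eq_stationary}, put $\gamma=\pi_s-\pi_t$ and $\hat\gamma=\hat\pi_s-\hat\pi_t$.
Both signed measures annihilate affine functions.
We have $D(\pi_s,\pi_t)\le2|s-t|$, and also $D(\hat\pi_s,\hat\pi_t)=O(|s-t|)$.
Indeed, if $|g''|\le1$ and $g(0)=g'(0)=0$, then
$\int g\,\dd\hat\pi_t=q\int\hat z\,g(1-1/\hat z)\,\dd\pi_t^{\otimes(k-1)}$,
and this integrand has bounded second derivatives.

The $\hat\nu_j$ take values in $[e^{-\beta}/2,1/2]$.
Hence $X,Y,z_2,z_3$ are bounded away from zero, and all integrands in~\eqref{eq_Bst} are smooth.
Substitute $\pi_s=\pi_t+\gamma$ and $\hat\pi_s=\hat\pi_t+\hat\gamma$ and expand the product measures.
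A term with at least two factors $\gamma$ or $\hat\gamma$ is $O((s-t)^2)$, as one sees by applying the definition of $D$ in two of the variables in turn.
It remains to show that the terms with exactly one such factor cancel.
Below, expectations refer to $\pi_t$ and $\hat\pi_t$, and $\approx$ means equality up to an affine function of $x$.
We use the identity $\Lambda(uv)=u\Lambda(v)+v\Lambda(u)$.

Fix $\nu_k=x$ and let $\hat z=2-c\prod_{j<k}\nu_j$.
Then $z_2=\hat z\cdot z_3(x,1-1/\hat z)$ and $\E\hat z=1/q$.
By the definition of $\hat\cF$,
$$\frac{\E[\Lambda(z_2)\mid\nu_k=x]}{2(1-q)}\approx\frac1{2\kappa}\int\Lambda(z_3(x,\hat\eta))\,\dd\hat\pi_t(\hat\eta).$$
The same holds for each of the $k$ arguments of $z_2$.
So the terms linear in $\gamma$ cancel.

Now fix $\hat\nu_1=x$ and write $X=xX'$, $Y=(1-x)Y'$.
Then $X+Y=(X'+Y')\,z_3(X'/(X'+Y'),x)$, with $\E X'=q\kappa^{d/2-1}$ and $\E Y'=(1-q)\kappa^{d/2-1}$.
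By the definitions of $\cF$ and $\pi_I$,
\begin{align*}
\E[\Lambda(X+Y)\mid\hat\nu_1=x]&\approx\kappa^{d/2-1}\int\Lambda(z_3(\eta,x))\,\dd\cF(\hat\pi_t)(\eta),\\
\E[\Lambda(X)+\Lambda(Y)\mid\hat\nu_1=x]&\approx\kappa^{d/2-1}\int\Lambda(z_3(\eta,x))\,\dd\pi_I(\eta).
\end{align*}
By~\eqref{eq_fix}, the first term of~\eqref{eq_Bst} conditioned on $\hat\nu_1=x$ is therefore $\approx\frac1{2\kappa}\int\Lambda(z_3(\eta,x))\,\dd\pi_t(\eta)$.
By symmetry the same holds for each of its $d$ arguments.
So the terms linear in $\hat\gamma$ cancel as well.\qed

\subsection{Proof of Corollary~\ref{Cor_finite}}
Reveal all edges of $\T_\ell$ that are not incident with the root.
If each clause at the root has a true edge among these, then $\xi$ remains uniform by~\eqref{eq_treeGibbs}.
Hence
$$h(t)\ge\ln2\cdot(1-q^{k-1})^{d/2}\left(\frac{1-q^{k-1}}{1-cq^{k-1}}\right)^{d/2}.$$
Let $\beta\to\infty$.
The last factor tends to $1$, $\beta e_0\to0$, and $dq^{k-1}/2=k\ln2+o_k(1)$.
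So Proposition~\ref{Prop_bethe} gives $\liminf_{\beta\to\infty}B\ge(\ln2-o_k(1))2^{-k}$.
In the same limit $\eps\to2^{-k}+k4^{-k}+O(k^28^{-k})$.
By~\eqref{eq_F}, \eqref{eq_dsat} and $d\ge\dk-k/10$,
$$\lim_{\beta\to\infty}F=\ln2-\frac dk\left(2^{-k}+\frac{k+1}24^{-k}+O(k^28^{-k})\right)\le\left(\frac12+\frac1{10}+o_k(1)\right)2^{-k}.$$
As $0.6<\ln2$, we have $B>F$ for large $\beta$.\qed

\section{Marginal analysis}\label{Sec_marginal}

{\em We now prove Proposition~\ref{Prop_marginal}. The number $t\in(0,1)$ is fixed and $i=\lceil tn\rceil$.}

\subsection{The local structure}
Fix $\ell,N\ge1$ and let $U=\{x_{i-N+1},\dots,x_i\}$ and $R=\{x_1,\dots,x_{i-N}\}$.
View $\hPHI$ as a bipartite graph on variables and clauses.
Call a vertex {\em inner} if its distance from $U$ is less than $2\ell$.
Let $\cE$ be the part of the bijection $\hPHI$ that involves clones of inner variables.
Let $\cT$ be the event that the edges of $\cE$ form $N$ disjoint trees, one for each $u\in U$.
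On $\cT$ the inner clauses have $M=Nd(k-1)^\ell(d-1)^{\ell-1}$ slots not covered by $\cE$, which we call {\em leaf slots}.
Let $T(u)$ be the tree of $u$, with a pendant edge for each of its leaf slots.
We label its edges by their values under $\hs$ and mark its inner variables that belong to $R$.
At the root we list the positive clones first, and at any other variable the clones with the same sign as the one leading to the parent.

\begin{lemma}\label{Lem_local}
The event $\cT$ holds w.h.p., and $(T(u))_{u\in U}$ converges in distribution to $N$ independent copies of $\T_\ell$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem_first} the values $\hs(u)$ are independent and uniform.
Condition on $\hs$ and $\hy$, and expose the boundedly many edges of $\cE$ one by one, starting from $U$.
A clone of value $v$ is matched to a uniformly random unused slot of value $v$.
W.h.p.\ that slot lies in a new clause, whose other $k-1$ values have law $p(\,\cdot\mid w_k=v)+o(1)$.
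A slot of value $v$ is matched to a uniformly random unused clone of value $v$.
Every variable has $d/2$ clones of each value, so the variable reached is new w.h.p.\ and lies in $R$ with probability $t+o(1)$.
\end{proof}

The lower bound in Proposition~\ref{Prop_marginal} follows at once.
Take $N=1$ and condition, in addition, on the values of all variables that are not inner.
This can only decrease the entropy.
The remaining values then have a law proportional to the product of $\psi$ over the inner clauses.
By~\eqref{eq_treeGibbs}, on $\cT$ this is the posterior law in $\T_\ell$ given the $I$-observation.
Letting $n\to\infty$ and then $\ell\to\infty$, we obtain $\liminf h_n(t)\ge h(t)$ from Lemma~\ref{Lem_local} and Corollary~\ref{Cor_tree}.

\subsection{A noisy boundary condition}
From now on $n$ runs through a subsequence along which $\hs$ is recoverable, and $N$ is a multiple of $k$.
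The event $\cT$ is determined by $\hPHI$ and holds w.h.p., so we may condition on it.
We keep $\ell$ fixed and write $o_N(1)$ for a term that vanishes when first $n\to\infty$ and then $N\to\infty$.
An event is {\em likely} if its probability is $1-o_N(1)$.

Construct a formula $\Phi'$ from $\hPHI$ as follows.
Group the leaf slots uniformly at random into $M/k$ ordered $k$-tuples.
Delete the inner clauses and insert these tuples, with the clones they hold, as {\em new} clauses.
Then draw $\tau$ from $\mu_{\Phi'}$.
This construction uses only $\hPHI$ and independent randomness.
A slot is {\em wrong} if its clone has different values under $\tau$ and $\hs$.
Let $\theta_+$ and $\theta_-$ be the fractions of wrong slots among the leaf slots of planted value $+1$ and $-1$ (with $0/0=0$), and put $\theta=(\theta_+,\theta_-)$.

\begin{lemma}\label{Lem_rewire}
\begin{enumerate}[(i)]
\item Given $(T(u))_{u\in U}$ and $\theta$, the set of wrong leaf slots is uniform among all sets with these two fractions.
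\item It is likely that at least $M/3$ leaf slots have each value and that $\theta_+,\theta_-\le k^{-8}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\hs$, $\hy$ and $\cE$, the rest of $\hPHI$ is a uniformly random value-preserving bijection.
Each part of the lemma comes from a symmetry of this bijection.

(i) Permute the clones among leaf slots of equal value.
This preserves the conditional law of $\hPHI$.
It also leaves the law of $\tau$ given $\hPHI$ unchanged, because the grouping is uniform.
So the conditional law of the set of wrong leaf slots is invariant under all such permutations.

(ii) Call a clause of $\Phi'$ {\em bad} if it has a wrong slot.
The following three events are likely.
\begin{enumerate}[(a)]
\item {\em At most $k^{-9}m$ clauses of $\Phi'$ are bad.}
Since $\Phi'$ and $\hPHI$ differ in boundedly many clauses, $\mu_{\Phi'}\le C\mu_{\hPHI}$ with $C$ independent of $n$.
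By recoverability, w.h.p.\ $\tau$ is not far, and then at most $k^{-10}dn=k^{-9}m$ slots are wrong.
\item {\em Each pattern $w\ne-\one$ occurs in at least $2^{-k-1}m$ clauses of $\Phi'$.}
This follows from Lemma~\ref{Lem_first} and $p(w)\ge2^{-k}(1-\eps)^{k-1}$.
\item {\em At least $M/3$ leaf slots have each value, and each pattern occurs in at most $2^{1-k}M/k$ new clauses.}
By Lemma~\ref{Lem_local} and the law of large numbers, the fraction of true leaf slots tends to $1/2$ in probability.
As the grouping is uniform, the frequency of each pattern among the new clauses tends to $2^{-k}$.
\end{enumerate}
Condition on the grouping as well.
Exchanging the contents of two clauses of $\Phi'$ with the same pattern preserves both the law of $\Phi'$ and the measure $\mu_{\Phi'}$.
So given the number of bad clauses of each pattern, the bad clauses form independent uniformly random subsets of the pattern classes.
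The number of bad new clauses is then a sum of independent hypergeometric variables.
Its variance is at most $M$, and under (a)--(c) its mean is at most
$$k^{-9}m\cdot\frac{2^{1-k}M/k}{2^{-k-1}m}+2^{1-k}\frac Mk=\bigl(4k^{-9}+2^{1-k}\bigr)\frac Mk,$$
where the second term accounts for the pattern $-\one$.
By Chebyshev's inequality it is likely that at most $5k^{-9}M/k$ new clauses are bad.
Then at most $5k^{-9}M$ leaf slots are wrong, and $\theta_\pm\le15k^{-9}\le k^{-8}$.
\end{proof}

\subsection{The upper bound}
Let $O_u$ consist of the marks of $T(u)$, the values of the edges above its marked variables, and the values of its leaf slots under $\tau$.
Then $O_u$ is a function of $\hPHI$, $\hs|_R$ and $\tau$, and $\tau$ is independent of $\hs$ given $\hPHI$.
The planted model is invariant under relabelling the variables, so $H(\hs(x_j)\mid\hPHI,\hs(x_1),\dots,\hs(x_{j-1}))$ is non-increasing in $j$.
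Therefore
\begin{equation}\label{eq_block}
Nh_n(t)\le H\bigl(\hs|_U\bigm|\hPHI,\hs|_R\bigr)\le H\bigl(\hs|_U\bigm|(O_u)_{u\in U}\bigr)+o(1)\le H(\theta)+\sum_{u\in U}H(\hs(u)\mid O_u,\theta)+o(1).
\end{equation}
Since $\theta$ takes at most $(M+1)^3$ values, $H(\theta)/N=o_N(1)$.
This is the reason for treating $N$ variables at once: they share the cost of disclosing the error rates.

Let $W_\theta$ be the channel that flips an input $\pm1$ with probability $\theta_\pm$.
Let $Q_\theta(\,\cdot\mid O)$ be the posterior law of $\xi$ given that the $W_\theta$-observation of $\T_\ell$ equals $O$, and let it be uniform if $O$ is impossible.
By~\eqref{eq_treeGibbs}, $Q_\theta\ge1/(1+e^{\beta d})$.
For each of the finitely many possible values $T$ of $\T_\ell$, let $L_\theta(T)$ be the expectation of $-\ln Q_\theta(\xi\mid O)$, where $\xi$ is the root value and $O$ is the $W_\theta$-observation of $T$.
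Then
\begin{align*}
\frac1N\sum_{u\in U}H(\hs(u)\mid O_u,\theta)&\le\frac1N\sum_{u\in U}\E\bigl[-\ln Q_\theta(\hs(u)\mid O_u)\bigr]\\
&=\E\Bigl[\frac1N\sum_{u\in U}L_\theta(T(u))\Bigr]+o_N(1)=\E\Bigl[\sum_T\pr[\T_\ell=T]\,L_\theta(T)\Bigr]+o_N(1).
\end{align*}
The first step is Gibbs' inequality.
The second uses Lemma~\ref{Lem_rewire}: the errors on the boundedly many leaves of $T(u)$ are sampled without replacement from two populations that likely have size at least $M/3$, which is within $o_N(1)$ in total variation of sampling with replacement.
The third holds because $L_\theta$ is bounded uniformly in $\theta$, and by Lemma~\ref{Lem_local} the empirical distribution of the $T(u)$ tends to the law of $\T_\ell$.

The last sum is the conditional entropy of $\xi$ given the $W_\theta$-observation of $\T_\ell$.
By Lemma~\ref{Lem_rewire}(ii) it is likely that $b(W_\theta)\le\sqrt{\theta_+}+\sqrt{\theta_-}\le k^{-2}$, so that $W_\theta$ is polarised.
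Let $n\to\infty$, then $N\to\infty$ and finally $\ell\to\infty$ in~\eqref{eq_block}.
Corollary~\ref{Cor_tree} gives $\limsup h_n(t)\le h(t)$, which completes the proof of Proposition~\ref{Prop_marginal}.\qed

\section{Moment computations}\label{Sec_moments}

{\em It remains to prove Lemmas~\ref{Lem_first}--\ref{Lem_second}. Here $d\le\dk$ and $\beta>0$ are arbitrary.}

\subsection{The first moment: proof of Lemma~\ref{Lem_first}}
Let $f=2^kp$.
By~\eqref{eq_F} we have $e^{nF}=2^n(1-\eps)^m(1-\eps^2)^{-dn/2}$.
Hence~\eqref{eq_p} gives
\begin{equation}\label{eq_tilt}
\psi(y)=2^{-n}e^{nF}\prod_af(y_a)\qquad\text{for every balanced }y.
\end{equation}
Under $p$ the number of true entries has mean $k/2$ and full support.
By the local limit theorem, a sample from $p^{\otimes m}$ is thus balanced with probability $\Theta(n^{-1/2})$.
For any fixed $\sigma$ the vector $\sigma\circ\PHI$ is uniform among balanced vectors, so
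\begin{equation}\label{eq_one}
\E\psi(\sigma\circ\PHI)=2^{-n}e^{nF}\,2^{dn}\binom{dn}{dn/2}^{-1}\Theta(n^{-1/2})=\Theta(2^{-n}e^{nF}).
\end{equation}
This gives $\E Z_{\PHI}$.
For every $\sigma$ and every balanced $y$ there are $(dn/2)!^2$ bijections with $\sigma\circ\Phi=y$, all of weight $\psi(y)$.
So the joint law of $\hs$, $\hy$ and $\hPHI$ is as stated, and by~\eqref{eq_tilt} the law of $\hy$ is $p^{\otimes m}$ conditioned on being balanced.
The last assertion follows from Hoeffding's inequality, as the conditioning costs only a factor $O(\sqrt n)$.\qed

\subsection{Concentration: proof of Lemma~\ref{Lem_transfer}}
We first show that for each $\delta>0$, both $\ln Z_{\PHI}$ and $\ln Z_{\hPHI}$ lie within $\delta n$ of their means with probability $1-e^{-\Omega(n)}$.
Exchanging the clones in two slots changes $\ln Z$ by at most $2\beta$.
So the Azuma--Hoeffding inequality, applied to exposing the slots in turn, gives the claim for $\PHI$, and for $\hPHI$ conditionally on $(\hs,\hy)$.
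By symmetry $\E[\ln Z_{\hPHI}\mid\hs,\hy]$ depends only on the empirical distribution of the patterns.
Two balanced vectors that differ in $2j$ slots are related by $j$ exchanges, so the corresponding conditional means differ by at most $2\beta j$.
The claim for $\hPHI$ now follows from Lemma~\ref{Lem_first} and the bound $|\ln Z|=O(n)$.

By~\eqref{eq_change} and the convexity of $\Lambda$, we have $n\hat\phi_n=\E\Lambda(Z_{\PHI})/\E Z_{\PHI}\ge\ln\E Z_{\PHI}=nF+O(1)$.

Suppose that $\hat\phi_n\to F$.
For $\delta>0$ let $\cA=\{\Phi:|\ln Z_\Phi-nF|\le\delta n\}$.
Then $\hPHI\in\cA$ w.h.p., so~\eqref{eq_change} gives $\pr[\PHI\in\cA]=\Omega(e^{-\delta n})$.
Since $\delta$ is arbitrary, the exponential concentration of $\ln Z_{\PHI}$ forces $\phi_n\to F$.

Suppose instead that $\liminf\hat\phi_n>F$, and let $\cA=\{\Phi:Z_\Phi\le n\E Z_{\PHI}\}$.
Then $\PHI\in\cA$ w.h.p.\ by Markov's inequality, while $\pr[\hPHI\in\cA]\le e^{-2\delta n}$ for some $\delta>0$ and all large $n$.
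By~\eqref{eq_change} and Markov's inequality again, $Z_{\PHI}\le e^{-\delta n}\E Z_{\PHI}$ w.h.p.
Hence $\limsup\phi_n\le F-\delta$.\qed

\subsection{The second moment: proof of Lemma~\ref{Lem_second}}
Let $\sigma,\tau$ differ on $\alpha n$ variables and put $\rho=1-2\alpha$.
A fraction $\omega(v,v')=(1+\rho vv')/4$ of the clones has value $v$ under $\sigma$ and $v'$ under $\tau$.
So $(\sigma\circ\PHI,\tau\circ\PHI)$ is a sequence of $dn$ independent pairs of law $\omega$, conditioned on having empirical distribution exactly $\omega$.
This is the most probable empirical distribution, so its probability is at least $(dn+1)^{-4}$.
By~\eqref{eq_tilt},
$$\E[\psi(\sigma\circ\PHI)\psi(\tau\circ\PHI)]\le n^{O(1)}\,4^{-n}e^{2nF}S(\rho)^m,\qquad S(\rho)=\E[f(w)f(w')],$$
where the $k$ pairs $(w_j,w_j')$ are independent with law $\omega$.
Since $(1-\eps)f(w)=\prod_j(1-\eps w_j)-\eps\prod_j(1-w_j)$,
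$$(1-\eps)^2S(\rho)=(1+\eps^2\rho)^k-2\eps(1+\eps\rho)^k+\eps^2(1+\rho)^k.$$
Thus $S(0)=1$ and $S'(0)=0$; as in~\cite{AP}, the tilt removes the linear term.
The sum of the first two terms on the right is concave on $[-1,1]$, because $\eps\le2^{1-k}$.
Bounding it by its tangent at $0$ and using $\ln S\le S-1$, we get $\frac dk\ln S(\rho)\le\lambda g(\rho)$, where
$$g(\rho)=\frac{(1+\rho)^k-1-k\rho}{2^k},\qquad\lambda=\frac dk\,\frac{2^k\eps^2}{(1-\eps)^2}=\frac{dc^2}{k2^k}\bigl(1+O(k2^{-k})\bigr)\le\ln2+O(k2^{-k}).$$
Divide by~\eqref{eq_one} and sum over $\tau$.
The expected contribution to $Z_{\hPHI}$ of the assignments at distance $\alpha n$ from $\hs$ is then at most $n^{O(1)}e^{n(F+\Gamma(\alpha))}$, where
$$\Gamma(\alpha)=H(\alpha)-\ln2+\lambda g(1-2\alpha)$$
and $H(\alpha)\le\alpha\ln(e/\alpha)$ is the binary entropy.
It suffices to show that $\Gamma\le0$ on $[k^{-10},1]$, and outside the window also on $[0,k^{-10}]$.
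Note that $g(1-2\alpha)\le(1-\alpha)^k$ for $\alpha\le1/2$.

{\em Case 1: $\alpha\ge1/4$.}
Here $-1\le\rho\le1/2$, so Taylor's formula gives $\lambda g(\rho)\le k^2(3/4)^k\rho^2\le\rho^2/2\le\ln2-H(\alpha)$.

{\em Case 2: $k^{-10}\le\alpha\le1/4$.}
We have $\ln2-H(\alpha)\ge0.13$ and $H(\alpha)/(k\alpha)\le(1+10\ln k)/k$.
Hence
$$(1+k\alpha)(\ln2-H(\alpha))=\ln2+k\alpha\left(\ln2-H(\alpha)-\frac{H(\alpha)}{k\alpha}\right)\ge\ln2+\frac{k^{-9}}{10}\ge\lambda.$$
As $(1-\alpha)^k\le1/(1+k\alpha)$, it follows that $\Gamma(\alpha)\le0$.

{\em Case 3: $\alpha\le k^{-10}$, outside the window.}
Either $d/(k2^k)\le\ln2-k^42^{-k}$ or $c\le1-k^{10}2^{-k}$.
In both cases $\lambda\le\ln2-2^{2-k}$.
Since $1/2\le(1-\alpha)^k\le1-(k-1)\alpha$,
$$\Gamma(\alpha)\le\alpha\ln(e/\alpha)-(k-1)\alpha\ln2-2^{1-k}.$$
The right-hand side is largest at $\alpha=2^{1-k}$, where it vanishes.\qed

\end{document}
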